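\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{algo}[thm]{Algorithm}

\newcommand{\X}{\mathtt{X}}
\newcommand{\C}{\mathtt{C}}
\newcommand{\E}{\mathtt{E}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dil}[1]{^{\langle #1\rangle}}
\newcommand{\setB}{\mathcal{B}}
\newcommand{\setS}{\mathcal{S}}
\newcommand{\setT}{\mathcal{T}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\wc}{\mathrm{wc}}
\newcommand{\Solve}{\textup{\textsc{Solve}}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{Tight Worst-Case Bounds for Loop Programs,\\ Polynomial and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Amram and Hamilton showed how to compute tight bounds for non-deterministic programs with bounded loops, addition and multiplication. Their theorem, like its later polynomial-space version, concerns only the variables that have a polynomial bound.

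We remove this restriction. For every program we compute finitely many tuples of closed-form expressions that bound \emph{all} variables simultaneously. Each tuple is attained once the input is multiplied by a constant. For programs with explicit constants the same holds with the loop bounds multiplied instead of the input. We deduce the complete list of univariate growth rates of constant-free programs, and compute which of them a given variable has.

Three natural strengthenings are shown to be impossible. Exponential bounds cannot be decided up to a constant factor. Polynomial boundedness becomes undecidable when increments are allowed, which answers an open question. It is also undecidable for deterministic loops with a single input, which refutes a conjecture.
\end{abstract}

\section{Introduction}

How large can the values computed by a program become? Questions about running time, and about any other cost that accumulates during execution, reduce to this one by adding a counter. For general programs the question is undecidable, but for weak languages, used as abstractions of real ones, it can have a complete answer.

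Ben-Amram, Jones and Kristiansen~\cite{BJK08} introduced such a language and proved that one can decide which variables of a program are polynomially bounded. Ben-Amram and Hamilton~\cite{BH20} computed tight multivariate bounds for those variables, and later showed the associated decision problem to be PSPACE-complete~\cite{BH21}. These algorithms give no upper bound for any other variable. In~\cite[Sections 9 and 11]{BH20} they ask for precise bounds of the form $2^{\mathrm{poly}}$, for the Grzegorczyk degree of super-polynomial variables, and for extensions to explicit constants, increments and deterministic loops.

In this paper we compute tight bounds for every variable, however fast it grows. This answers the first two questions. We then show that polynomial boundedness is undecidable for each of the three extensions, although for constants and increments a weaker form of our theorem survives.

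\subsection{The core language}

Variables $\X_1,\dots,\X_n$ hold non-negative integers. The syntax is
\[
\begin{array}{rcl}
\E &::=& \X_i \mid a \mid \E\texttt{+}\E \mid \E\texttt{*}\E \qquad (a\in\nats)\\
\C &::=& \texttt{skip} \mid \X_i\texttt{:=}\E \mid \C_1\texttt{;}\C_2 \mid
\texttt{choose }\C_1\texttt{ or }\C_2 \mid \texttt{loop E \{C\}}.
\end{array}
\]
Choice is non-deterministic. A loop evaluates $\E$ on entry and executes its body any number of times up to that value. A \emph{core command} is one that contains no constant other than $0$. The language of~\cite{BJK08,BH20} consists of the commands with no constants at all; the constant $0$ was added in~\cite{B10}.

\subsection{The algorithm}

Consider the program
\begin{verbatim}
   loop X1 { choose { X2 := X2 + X3 } or { X4 := X4 * X2 } };
   loop X4 { X5 := X5 * X5 }
\end{verbatim}
If all initial values $x_i$ are at least $2$, the final state is at most
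\[
\bigl\langle x_1,\ x_2+x_1x_3,\ x_3,\ m,\ x_5^{2^m}\bigr\rangle,
\qquad\text{where } m=x_4(x_2+x_1x_3)^{x_1}.
\]
These values are all reached together if the first loop is allowed $2x_1$ iterations. They are therefore reached or exceeded from the input $2\vec x$. This is our notion of tightness: the constant factor is applied to the \emph{argument} of the bound. For polynomials it agrees with the usual notion.

Our algorithm finds bounds of this kind for every program. It keeps the outline of~\cite{BH20}: a reduction to a single disjunctive loop, a parameter $\tau$ for the number of iterations, and Simon's factorization forests. However, the analysis in~\cite{BH20} relies on the loop generating only finitely many abstract bounds, which fails for super-polynomial loops. The following points take the place of that argument.
\begin{itemize}
\item Values are never approximated up to constant factors, since iteration would compound the error. All the slack is put into the number of iterations.
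\item Simon's theorem is applied to a finite semigroup that records only data flow. The bounds themselves are not abstracted.
\item We identify a class of expressions that is closed under iteration, up to a constant factor in the number of iterations.
\item A convexity argument shows that when a budget of iterations is divided among many phases, only the shortest and the longest phase lengths need be considered.
\end{itemize}

Section~\ref{sec:prelim} states the main result. Sections~\ref{sec:concepts}--\ref{sec:alg} present the algorithm, and Sections~\ref{sec:statement} and~\ref{sec:proofs} prove it correct. Section~\ref{sec:uni} classifies univariate growth rates, and Section~\ref{sec:ext} contains the undecidability results. Sections~\ref{sec:rw} and~\ref{sec:concl} discuss related and further work.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}

Tuples are ordered componentwise, logarithms are to base $2$, $f^{(m)}$ is the $m$th iterate of $f$, and $[a/b]$ denotes substitution of $a$ for $b$. Put
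\[
F_3(y)=2^y,\qquad F_{k+1}(y)=F_k^{(y)}(1)\quad(k\ge3).
\]
Thus $F_4$ is the tower function; the indices match those of the Grzegorczyk classes. Our bounds are built from the operations
\[
H_0(a,b)=a+b,\quad H_1(a,b)=ab,\quad H_2(a,b)=b^a,\quad H_k(a,b)=F_k^{(a)}(b)\ \ (k\ge3).
\]

\begin{defi}
A \emph{term} is a variable, an integer $\ge2$, or an expression $H_k(a,b)$ or $H_0(1,b)$, where $a,b$ are terms. Variables in terms range over integers $\ge2$, so every term has value at least $2$. The number of nodes in the syntax tree of a term $g$ is denoted by $|g|$.
\end{defi}

\begin{lem}\label{lem:basic}
Let $a,a',b,y\ge2$ be integers.
\begin{enumerate}
\item[(a)] A term is at least as large as each of its subterms, and is strictly increasing in each variable that occurs in it.
\item[(b)] $H_k(a,H_k(a',b))$ equals $H_k(aa',b)$ if $k\in\{1,2\}$, and $H_k(a+a',b)$ otherwise.
\item[(c)] $H_j(y,y)\le H_k(2,y)$ whenever $j<k$.
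\item[(d)] For $k\ge3$ we have $2^y\le F_k(y)\le F_{k+1}(y)$ and $F_k(y)^2\le F_k(2y)$. Moreover, both $H_k(a+1,b)$ and $H_k(a,b+1)$ are at least $H_k(a,b)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction on $k$, $F_k$ is strictly increasing and $F_k(u)\ge2^u\ge2u$ for all $u\in\nats$. This gives (a), and also $F_{k+1}(y)=F_k(F_{k+1}(y-1))\ge F_k(y)$. Part (b) is immediate.

In (c) it suffices to take $k=j+1$. For $j\le1$ there is equality, and for $j=2$ the claim is $y\log y\le2^y$. For $j\ge3$,
\[
F_j^{(y)}(y)\le F_j^{(y)}(F_{j+1}(y))=F_{j+1}(2y)\le F_{j+1}^{(2)}(y).
\]

Next, $F_k(y+1)\ge2F_k(y)$ and $F_k(2y)\ge F_k(y)^2$. These are equalities for $k=3$, and for $k>3$ they follow from $F_k(y+1)\ge2^{F_k(y)}\ge F_k(y)^2$, as $F_k(y)\ge4$. Using them in turn for the last two applications of $F_k$ gives $H_k(a,b+1)\ge H_k(a,b)^2$. Finally, $H_k(a+1,b)\ge2^{H_k(a,b)}\ge H_k(a,b)^2$.
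\end{proof}

The values $0$ and $1$ would violate part (a), so we track them separately.

\begin{defi}
The \emph{mode} of a state $\vec x\in\nats^n$ is the tuple $\mu\in\{0,1,2\}^n$ with $\mu_i=\min(x_i,2)$. An index $i$ is \emph{large} in $\mu$ if $\mu_i=2$. A \emph{transition} with \emph{source} $\mu$ and \emph{target} $\nu$ is an $n$-tuple $\vec p$ such that $\vec p[i]=\nu_i$ if $\nu_i<2$, and otherwise $\vec p[i]$ is a term over the variables $x_j$ with $j$ large in $\mu$.
\end{defi}

A transition denotes a monotone map from states of mode $\mu$ to states of mode $\nu$. If the target of $\vec p$ is the source of $\vec q$, the transition $\vec q\circ\vec p$ is formed by substitution.

\subsection{Formal semantics}

A command denotes a relation $\sem\C\subseteq\nats^n\times\nats^n$. Assignments and \texttt{skip} have their usual meaning, sequencing is composition, and choice is union. A loop \texttt{loop E \{C\}} relates $\vec x$ to $\vec y$ if $\vec x\sem\C^m\vec y$ for some $0\le m\le\E(\vec x)$.

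We say that $\C$ \emph{attains} $\vec y$ from $\vec x$ if $\vec x\sem\C\vec y'$ for some $\vec y'\ge\vec y$. By structural induction, commands are \emph{monotone}: whatever is attained from $\vec x$ is attained from every $\vec x'\ge\vec x$. Hence attainment composes along sequences and loop iterations.

For an integer $c\ge1$, the \emph{dilation} $\C\dil c$ is obtained by replacing each loop bound $\E$ in $\C$ by $c\,\texttt{*}\,\E$. Increasing $c$ only adds executions.

\begin{lem}\label{lem:scale}
If $\C$ is a core command and $\vec x\sem{\C\dil c}\vec y$, then $\C$ attains $c\vec y$ from $c\vec x$.
\end{lem}

\begin{proof}
Each expression in $\C$ is a polynomial with non-negative coefficients and no constant term, so $\E(c\vec x)\ge c\,\E(\vec x)$. This proves the claim for assignments. It also shows that a loop entered at $c\vec x$ may iterate as often as its dilation entered at $\vec x$. The rest is structural induction, using monotonicity.
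\end{proof}

\subsection{Detailed statement of the main result}

\begin{thm}\label{thm:main}
From any command $\C$ one can compute a finite set $\setB$ of transitions and an integer $c\ge1$ with the following properties. Let $\vec x\in\nats^n$, and let $\setB_{\vec x}$ consist of the members of $\setB$ whose source is the mode of $\vec x$.
\begin{enumerate}
\item (Bounding) If $\vec x\sem\C\vec y$, then $\vec y\le\vec p(\vec x)$ for some $\vec p\in\setB_{\vec x}$.
\item (Tightness) For every $\vec p\in\setB_{\vec x}$, the dilation $\C\dil c$ attains $\vec p(\vec x)$ from $\vec x$. If $\C$ is a core command, then $\C$ itself attains $c\,\vec p(\vec x)$ from $c\vec x$.
\end{enumerate}
\end{thm}

The main theorem of~\cite{BH20} is the following special case. It is not used in our proof.

\begin{cor}\label{cor:poly}
For a core command, $\X_i$ is polynomially bounded if and only if $\vec p[i]$ is a polynomial for every $\vec p\in\setB$, and this is decidable. There is $d>0$ such that for every $\vec p\in\setB$ and every $\vec x$ with all components at least $2c$, some execution from $\vec x$ ends with $y_i\ge d\,\vec p[i](\vec x)$ for all polynomially bounded $\X_i$.
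\end{cor}

\begin{proof}
Evaluate all variable-free subterms of $\vec p[i]$. If there remains a subterm $H_k(a,b)$ with $k\ge3$, or a non-constant exponent, then $\vec p[i]\ge2^x$ when its variables all equal $x$. By Tightness, $\X_i$ is then not polynomially bounded. Otherwise $\vec p[i]$ is a polynomial. Together with Bounding, this proves the first claim.

For the second, let $\mu$ be the source of $\vec p$. Put $x'_j=\lfloor x_j/c\rfloor\ge x_j/(2c)$ for large $j$, and $x'_j=\mu_j$ otherwise. Then $\vec x'$ has mode $\mu$ and $c\vec x'\le\vec x$. So $\C$ attains $\vec p(\vec x')$ from $\vec x$, and $\vec p[i](\vec x')\ge(2c)^{-\deg\vec p[i]}\,\vec p[i](\vec x)$.
\end{proof}

\section{Analysis Algorithm: Basic Concepts}\label{sec:concepts}

Adapting the terminology of~\cite{BH20}, we call a finite set of transitions a \emph{simple disjunctive loop} (SDL). To describe its iterations we use \emph{$\tau$-transitions}. They are defined like transitions, except that their terms may contain one more variable, $\tau$. Composition leaves $\tau$ in place. For a term or a $\tau$-transition $p$ and an integer $t\ge2$, we write $p_t$ for $p[t/\tau]$.

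\begin{defi}
The \emph{dependence graph} of a $\tau$-transition $\vec p$ is the relation
\[
D=\{(j,i): x_j\text{ occurs in }\vec p[i]\}.
\]
If $\vec p$ has source $\mu$ and target $\nu$, its \emph{type} is $(\mu,D,\nu)$.
\end{defi}

Put $(\mu,D,\nu)(\nu,D',\xi)=(\mu,DD',\xi)$, where $DD'$ is the relational product, and let products with mismatched modes equal an additional zero element. This defines a finite semigroup $M$, depending only on $n$. The type of $\vec q\circ\vec p$ is the type of $\vec p$ times the type of $\vec q$.

\section{Reduction to Simple Disjunctive Loops}\label{sec:reduction}

We construct the set $\setB=\setB(\C)$ by induction on $\C$.

Given an expression $\E$ and a mode $\mu$, replace the variables that are not large by their values. Then simplify by $0+a=a$, $0\cdot a=0$, $1\cdot a=a$ and $1+1=2$, using commutativity. The result $\E_\mu$ is $0$, $1$ or a term, and it agrees with $\E$ on states of mode $\mu$. Hence \texttt{skip} and each assignment are described exactly by one transition per source mode, and these transitions form $\setB$. Next, put
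\begin{align*}
\setB(\C_1\texttt{;}\C_2)&=\{\vec q\circ\vec p:\ \vec p\in\setB(\C_1),\ \vec q\in\setB(\C_2),\ \text{modes matching}\},\\
\setB(\texttt{choose }\C_1\texttt{ or }\C_2)&=\setB(\C_1)\cup\setB(\C_2).
\end{align*}

The next section defines a procedure \Solve{} that maps an SDL to a finite set of $\tau$-transitions. We put
\begin{multline*}
\setB(\texttt{loop E \{C\}})=\setB(\texttt{skip})\ \cup\\
\{\vec p[2\E_\mu/\tau]:\ \vec p\in\Solve(\setB(\C))\text{ has source }\mu,\ \E_\mu\ne0\}.
\end{multline*}
The factor $2$ ensures that what replaces $\tau$ is a term even when $\E_\mu=1$.

\section{Simple Disjunctive Loop Analysis Algorithm}\label{sec:alg}

The procedure uses three constructions, each built on the preceding one.

\subsection{Iterating a term}\label{sec:term}

Let $g$ be a term that contains a distinguished variable $y$. It may also contain $\tau$ and other variables, which we call parameters. We define a term $g^*$ that describes the iteration of $y\mapsto g$.

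Arrange each sum or product in $g$ so that, if $y$ occurs in just one argument, it is the second. Consider an occurrence of a subterm $H_j(a,b)$ that contains $y$.
\begin{itemize}
\item If $y$ does not occur in $a$, the subterm is \emph{passive}. Its \emph{rank} is $j$ and its \emph{rate} is $a$.
\item Otherwise it is \emph{active}. Its rank is $j+1$ and its rate is $2$.
\end{itemize}

If $g$ is just $y$, put $g^*=y$. Otherwise let $k$ be the largest rank, and let $r$ be the sum of the rates of all occurrences of rank $k$. Then $r$ is a $y$-free term, except that it may be $1$ when $k=0$. With $s=|g|\,|r|$, define
\begin{equation}\label{eq:star}
g^*=\begin{cases}
y+\tau r_2+r & \text{if }k=0,\\
H_k\bigl((r_2^{\,\tau}\, r)^s,\ g\bigr) & \text{if }k\in\{1,2\},\\
H_k\bigl(s(\tau r_2+r),\ g\bigr) & \text{if }k\ge3.
\end{cases}
\end{equation}
Recall that $r_2=r[2/\tau]$; a factor equal to $1$ is dropped.

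For example, $g=z+wy$ has $k=1$ and $r=w$, so $g^*=w^{s(\tau+1)}(z+wy)$.

\subsection{Iterating a self-dependent system}\label{sec:system}

A \emph{self-dependent system} over an index set $I$ is a family $Q=(Q[i])_{i\in I}$ of terms over $\tau$ and the $x_j$ with $j\in I$, such that $x_i$ occurs in $Q[i]$ for every $i$. By Lemma~\ref{lem:basic}(a), $Q_t$ never decreases any component. We define $Q^*$ by induction on $N=|I|$. For $N=0$ there is nothing to define.

Choose a strongly connected component $K$ of the dependence graph with no arc leaving it, and choose $i_0\in K$. The terms indexed by $J=I\setminus K$ form a self-dependent system $Q|_J$. Let $Z=(Q|_J)^*$. Let $g$ be the term $Q^{(N+1)}[i_0]$ with every $x_i$, $i\in K$, replaced by $y$. Put
\[
Q^*[i]=\begin{cases}
Z[i]&\text{if }i\in J,\\
g^*\bigl[\,Q^{(N)}[i_0]/y,\ \ Z[j]/x_j\ (j\in J)\,\bigr]&\text{if }i\in K,
\end{cases}
\]
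where the substitution is simultaneous.

\subsection{Iterating transitions of one idempotent type}\label{sec:idem}

Let $P$ be a finite non-empty set of $\tau$-transitions, all of the same type $(\mu,D,\mu)$, where $DD=D$. Let $I=\{i:(i,i)\in D\}$. Let $\rho$ be the transition from $\mu$ to $\mu$ that preserves the components in $I$ and sets the other large components to $2$.

Write $P^{(m)}$ for the set of compositions of $m$ members of $P$, and put $W=P^{(n+1)}$. Let $Q$ be the composition, in any order, of all the $\tau$-transitions $\rho\circ\vec w\circ\rho$ with $\vec w\in W$. The components of $Q$ in $I$ form a self-dependent system, and the others are constants. We form $Q^*$ from this system and complete it with the same constants, obtaining a $\tau$-transition from $\mu$ to $\mu$. Define
\[
P^+=P^{(1)}\cup\dots\cup P^{(n+1)}\cup
\bigl\{\vec w\circ Q^*[(n+1)\tau/\tau]\circ\vec w':\ \vec w,\vec w'\in W\bigr\}.
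\]

\begin{algo}[$\Solve(\setS)$]
Start with $\setT=\setS$. Repeat the following two steps $9|M|$ times, and return $\setT$.
\begin{enumerate}
\item Add to $\setT$ all defined compositions of two of its current members.
\item For each idempotent type that occurs in $\setT$, let $P$ be the set of members of that type, and add the members of $P^+$ to $\setT$.
\end{enumerate}
\end{algo}

The number of rounds is fixed and each round is finite, so the procedure terminates.

\section{Correctness Statement for Simple Disjunctive Loops}\label{sec:statement}

Fix an SDL $\setS$. A \emph{trace} is a non-empty sequence $\sigma$ of members of $\setS$ in which the target of each is the source of the next. Its length is $|\sigma|$, its composition is $\sem\sigma$, and its type is that of $\sem\sigma$.

Write $\vec x\leadsto_m\vec y$ if $\vec y$ can be obtained from $\vec x$ by at most $m$ applications of members of $\setS$, each to a state of its source mode, where components may be lowered freely before, between and after the applications.

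\begin{defi}
A $\tau$-transition $\vec p$ is \emph{realizable} with constant $c$ if $\vec x\leadsto_{ct}\vec p_t(\vec x)$ for all $t\ge2$ and all $\vec x$ of its source mode. It \emph{covers} a trace $\sigma$ if it has the same type as $\sigma$ and $\sem\sigma\le\vec p_{2|\sigma|}$ pointwise.
\end{defi}

\begin{thm}\label{thm:sdl}
For every SDL $\setS$:
\begin{enumerate}
\item (Bounding) Every trace is covered by a member of $\Solve(\setS)$.
\item (Tightness) Every member of $\Solve(\setS)$ is realizable, with a computable constant.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:sdl}]
The assertion about core commands follows from the rest by Lemma~\ref{lem:scale}. We prove the rest by induction on $\C$. Atomic commands are described exactly. For choice and sequencing take the larger of the two constants. Choice is then immediate, and Tightness for a sequence holds because attainment composes.

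For Bounding of a sequence, let $\vec x\sem{\C_1}\vec y\sem{\C_2}\vec z$, and choose $\vec p\in\setB(\C_1)$ with $\vec y\le\vec p(\vec x)$. By monotonicity $\C_2$ attains $\vec z$ from $\vec p(\vec x)$. Hence $\vec z\le\vec q(\vec p(\vec x))$ for some $\vec q\in\setB(\C_2)$ whose source is the target of $\vec p$.

Now consider \texttt{loop E \{C\}}. Let $\setS=\setB(\C)$, with constant $c_0$. Zero iterations are described by $\setB(\texttt{skip})$. By the argument just given, the result of $m$ iterations from $\vec x$, where $1\le m\le\E(\vec x)$, is at most $\sem\sigma(\vec x)$ for a trace $\sigma$ of length $m$. If $\vec p$ covers $\sigma$, this is at most $\vec p_{2\E(\vec x)}(\vec x)$.

For Tightness, let $c_1$ be a realizability constant for all of $\Solve(\setS)$. By induction and monotonicity, $\vec x\leadsto_m\vec y$ implies that at most $m$ iterations of $\C\dil{c_0}$ attain $\vec y$ from $\vec x$. So at most $2c_1\E(\vec x)$ iterations attain $\vec p_{2\E(\vec x)}(\vec x)$, and $c=\max(c_0,2c_1)$ suffices.
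\end{proof}

\section{Correctness Proofs}\label{sec:proofs}

\paragraph{Overview of the proof.}
Let $Q$ be a self-dependent system, or a term regarded as a function of $y$. A \emph{run} of $Q$ is a composition $Q_{t_m}\circ\dots\circ Q_{t_1}$ with $m\ge0$ and all $t_l\ge2$. Its \emph{weight} is $\sum_l t_l$. Weights are needed because a single step may stand for a long trace.

We show that $Q^*_T$ lies below some run of weight $O(T)$, and above all runs of weight at most $T$. The first fact yields realizability. The second, together with Simon's theorem, yields covering. Throughout, $T\ge2$ and functions are compared pointwise.

\subsection{Lower-bound correctness}

\begin{lem}\label{lem:lb-term}
For a term $g$ containing $y$, one can compute $c$ such that for every $T$ some run of $g$ of weight at most $cT$ is at least $g^*_T$, for all values of the parameters.
\end{lem}

\begin{proof}
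Use the notation of Section~\ref{sec:term}. The case $g=y$ is trivial. If $k=0$, every compound subterm containing $y$ is a passive sum. Then $g=y+r$ and $g^*_T=g_T\circ g_2^{(T)}$, a run of weight $3T$.

Let $k\ge1$. We claim that $g_t^{(2)}(y)\ge H_k(a_t,y)$ for the rate $a$ of each subterm of rank $k$. We use Lemma~\ref{lem:basic}(a), which in particular gives $g_t(y)\ge y$.
\begin{itemize}
\item For a passive subterm, already $g_t(y)\ge H_k(a_t,y)$.
\item For an active subterm with $k\le2$, both arguments contain $y$, so $g_t(y)\ge H_{k-1}(y,y)=H_k(2,y)$.
\item For an active subterm with $k\ge3$, we have $g_t(y)\ge H_{k-1}(y,2)\ge F_k(y)$, so $g_t^{(2)}(y)\ge H_k(2,y)$.
\end{itemize}
Let $\ell$ be the number of occurrences of rank $k$, and put $\Phi_t(y)=H_k(r_t,y)$. Compose the $\ell$ inequalities and apply Lemma~\ref{lem:basic}(b). Since a product of integers $\ge2$ is at least their sum, we get $\Phi_t\le g_t^{(2\ell)}$. By Lemma~\ref{lem:basic}(b) again,
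\[
g^*_T=\Phi_2^{(sT)}\circ\Phi_T^{(s)}\circ g_T\ \le\ g_2^{(2\ell sT)}\circ g_T^{(2\ell s+1)}.
\]
This run has weight $(6\ell s+1)T$.
\end{proof}

Now use the notation of Section~\ref{sec:system}. Write a state as $(\vec v,\vec z)$, with $\vec v$ indexed by $K$ and $\vec z$ by $J$. Let $\|\vec v\|$ be the largest component of $\vec v$, and write $g_t(y;\vec z)$ to display the parameters. Any two vertices of $K$ are joined by a walk of length exactly $N$, because every vertex has a self-loop. By Lemma~\ref{lem:basic}(a),
\begin{equation}\label{eq:spread}
Q_t^{(N)}(\vec v,\vec z)\ge(\|\vec v\|,\dots,\|\vec v\|,\vec z).
\end{equation}
Applying this after one step of $Q_t$, and before $N+1$ steps, respectively, we obtain
\begin{equation}\label{eq:sandwich}
\bigl\|Q_t(\vec v,\vec z)|_K\bigr\|\ \le\ Q_t^{(N+1)}(\vec v,\vec z)[i_0]\ \le\ g_t(\|\vec v\|;\vec z)\ \le\ Q_t^{(2N+1)}(\vec v,\vec z)[i_0].
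\end{equation}

\begin{lem}\label{lem:lb-system}
For a self-dependent system $Q$, one can compute $c$ such that for every $T$ some run of $Q$ of weight at most $cT$ is at least $Q^*_T$.
\end{lem}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. From $(\vec v,\vec z)$ we build a run in four stages. Recall that no component ever decreases.
\begin{enumerate}
\item Apply $Q_T^{(N)}$. Component $i_0$ becomes $y_0=Q_T^{(N)}(\vec v,\vec z)[i_0]$.
\item Apply $Q$ with the sequence of weights that the induction hypothesis provides for $Q|_J$. From now on the $J$-part is at least $Z_T(\vec z)$.
\item For each factor $g_t$ of the run in Lemma~\ref{lem:lb-term}, in order, apply $Q_t^{(2N+1)}$. By the last inequality in~\eqref{eq:sandwich}, component $i_0$ becomes at least $g^*_T(y_0;Z_T(\vec z))$.
\item Apply $Q_2^{(N)}$. By~\eqref{eq:spread}, all components in $K$ reach this value.
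\end{enumerate}
The result is at least $Q^*_T(\vec v,\vec z)$. The weight of each stage is at most a computable multiple of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sdl}(2)]
Members of $\setS$ are realizable with constant $1$. A composition of realizable $\tau$-transitions is realizable with the sum of their constants.

Suppose that the members of $P$ in Section~\ref{sec:idem} are realizable. Since $\rho$ only lowers components, $Q$ is realizable, say with constant $c_Q$. A run of $Q$ of weight $w$ can therefore be carried out, starting from $\rho(\vec x)$, with at most $c_Qw$ applications of members of $\setS$. By Lemma~\ref{lem:lb-system}, $Q^*$ is realizable. Substituting $(n+1)\tau$ for $\tau$ multiplies the constant by $n+1$. Thus all members of $P^+$ are realizable, and the claim follows by induction on the steps of \Solve.
\end{proof}

\subsection{Upper-bound correctness}

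Definition~\eqref{eq:star} uses the rate $r$ only at the smallest and the largest weight. The next lemma justifies this.

\begin{lem}\label{lem:weights}
Let $r$ be a term, and fix the values of its variables other than $\tau$. If $t_1,\dots,t_m\ge2$ have sum at most $T$, then
\[
\sum_l r_{t_l}\le Tr_2+r_T\qquad\text{and}\qquad\prod_l r_{t_l}\le\bigl(r_2^{\,T}\,r_T\bigr)^{|r|}.
\]
\end{lem}

\begin{proof}
Let $2\le t\le T$ and $\theta=t/T$. It suffices to prove the following inequalities and sum them over $t=t_1,\dots,t_m$:
\begin{align}
r_t&\le r_2+\theta r_T,\label{eq:w1}\\
\log r_t&\le|r|\,(t\log r_2+\theta\log r_T).\label{eq:w2}
\end{align}

For~\eqref{eq:w1}, we show by induction on $r$ that the sequence $r_2,r_3,\dots$ is convex. This is clear if $r$ is $\tau$ or is $\tau$-free. Sums and products of non-negative, non-decreasing convex sequences are convex. This also handles $b^a$ when $a$ is $\tau$-free. In the remaining cases, $r$ is $b^a$ with $\tau$ in $a$, or $H_k(a,b)$ with $k\ge3$ and $\tau$ in some argument. Then $r_{t+1}\ge2r_t$ for all $t$, by Lemma~\ref{lem:basic}(a,d). Hence $r_{t+2}-r_{t+1}\ge r_{t+1}\ge r_{t+1}-r_t$, as required. Convexity gives~\eqref{eq:w1}, since $(t-2)/(T-2)\le\theta$ for $T>2$ and the case $T=2$ is trivial.

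We also prove~\eqref{eq:w2} by induction. It is clear if $r$ is $\tau$ or is $\tau$-free. If $r$ is the sum or product of terms $a,b$, use $\log r_t\le\log a_t+\log b_t$ and $a,b\le r$. If $r=1+b$, use $\log r_t\le1+\log b_t$ and $1\le t\log r_2$. If $r=b^a$, then~\eqref{eq:w1} for $a$ and the induction hypothesis for $b$ give
\begin{align*}
\log r_t=a_t\log b_t&\le a_2\log b_t+\theta a_T\log b_T\\
&\le|b|\,(t\log r_2+\theta\log r_T)+\theta\log r_T.
\end{align*}
Finally, let $r=H_k(a,b)$ with $k\ge3$ contain $\tau$. Then $\log r_{t+1}\ge2\log r_t$ by Lemma~\ref{lem:basic}(a,d). Since $2^{T-t}\ge1+T-t\ge T/t$, we get $\log r_t\le\theta\log r_T$.
\end{proof}

\begin{lem}\label{lem:ub-term}
For a term $g$ containing $y$, every run of weight at most $T$ is at most $g^*_T$.
\end{lem}

\begin{proof}
The empty run and the case $g=y$ are trivial. If $k=0$, then $g=y+r$ and we use the first inequality of Lemma~\ref{lem:weights}, which also holds for $r=1$.

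Let $k\ge1$ and $\Phi_t(y)=H_k(r_t,y)$. Fix the parameters and the initial value $y_0$, and put $Y=g_T(y_0)$. Then $Y\ge y_0$, and $Y$ is at least the value of every $y$-free subterm of $g$ at every $t\le T$.

We claim that, for $y\ge Y$ and $t\le T$, every subterm of $g_t$ of depth at most $h$ has value at most $\Phi_t^{(h)}(y)$. This is clear for $y$ itself and for $y$-free subterms. Consider a subterm $H_j(a,b)$ that contains $y$. By induction both arguments are at most $u=\Phi_t^{(h-1)}(y)$. If $j<k$, its value is at most $H_j(u,u)\le H_k(2,u)\le\Phi_t(u)$, by Lemma~\ref{lem:basic}(c). Otherwise, by the maximality of $k$, it is passive and $j=k$. Then $a$ is a summand of $r$, and the value is again at most $\Phi_t(u)$. This proves the claim.

Thus $g_t(y)\le\Phi_t^{(|g|)}(y)$ for $y\ge Y$. By monotonicity and Lemma~\ref{lem:basic}(b),
\[
g_{t_m}\circ\dots\circ g_{t_1}(y_0)\le\Phi_{t_m}^{(|g|)}\circ\dots\circ\Phi_{t_1}^{(|g|)}(Y)=H_k(R,Y),
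\]
where $R=(\prod_l r_{t_l})^{|g|}$ if $k\le2$, and $R=|g|\sum_l r_{t_l}$ otherwise. By Lemma~\ref{lem:weights}, this is at most $g^*_T(y_0)$.
\end{proof}

\begin{lem}\label{lem:ub-system}
For a self-dependent system $Q$, every run of weight at most $T$ is at most $Q^*_T$. Moreover, $x_i$ occurs in $Q^*[i]$, and $x_j$ occurs in $Q^*[i]$ only if the dependence graph of $Q$ has a walk from $j$ to $i$.
\end{lem}

\begin{proof}
We use induction on $N$. Along a run from $(\vec v,\vec z)$ of weight at most $T$, the $J$-part is always at most $Z_T(\vec z)$. By~\eqref{eq:sandwich}, a step of weight $t$ takes the maximum $y$ of the $K$-part to at most $g_t(y;Z_T(\vec z))$. By Lemma~\ref{lem:ub-term}, the final maximum is at most $g^*_T(\|\vec v\|;Z_T(\vec z))$. Since $\|\vec v\|\le Q_T^{(N)}(\vec v,\vec z)[i_0]$ by~\eqref{eq:spread}, the bound follows.

For $i\in K$, the variable $x_i$ occurs in $Q^{(N)}[i_0]$, and hence in $Q^*[i]$. Every state variable of $Q^*[i]$ occurs in $Q^{(N)}[i_0]$, or in $Z[j]$ for a parameter $x_j$ of $g$. In either case its index has a walk to $i_0$, and so to $i$.
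\end{proof}

The next proof eliminates the variables that do not depend on themselves by looking back $n$ steps. This device is adapted from the self-dependent cuts of~\cite[Section 7.2]{BH20}.

\begin{lem}\label{lem:ub-idem}
Let $P$ be as in Section~\ref{sec:idem}. All members of $P^+$ have type $(\mu,D,\mu)$. If $\vec p^1,\dots,\vec p^m\in P$, $m\ge1$, and $t_1,\dots,t_m\ge2$ have sum at most $T$, then
\[
\vec p^m_{t_m}\circ\dots\circ\vec p^1_{t_1}\le\vec q_T\quad\text{for some }\vec q\in P^+.
\]
\end{lem}

\begin{proof}
Since $D$ is transitive, every vertex on a cycle of $D$ belongs to $I$.

\emph{Types.} Members of $P^{(m)}$ have the stated type by idempotence. By Lemma~\ref{lem:ub-system}, the dependence graph $D'$ of $Q^*$ is contained in $D$ and contains $(i,i)$ for all $i\in I$. So $DD'D\subseteq D$. Conversely, a pair in $D=D^{n+2}$ is joined by a walk with a repeated interior vertex. That vertex is in $I$, so by transitivity the pair is in $DD'D$.

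\emph{The bound.} If $m\le n+1$, take $\vec q=\vec p^m\circ\dots\circ\vec p^1$. Suppose $m>n+1$. Take any state $\vec s_0$ of mode $\mu$, and let $\vec s_l=\vec p^l_{t_l}(\vec s_{l-1})$. For $l\ge n+1$ put
\[
\vec w^l=\vec p^l\circ\dots\circ\vec p^{l-n}\in W,\qquad u_l=t_{l-n}+\dots+t_l\le T.
\]
We claim that
\begin{equation}\label{eq:window}
\vec s_l\le\vec w^l_{u_l}(\rho(\vec s_{l-1})).
\end{equation}
Let $b=l-n-1$ and $\vec s'_0=\rho(\vec s_{l-1})$, and put $\vec s'_h=\vec p^{b+h}_{u_l}(\vec s'_{h-1})$ for $1\le h\le n+1$. Components in $I$ never decrease along either sequence. Hence, on $I$, we have $\vec s'_h\ge\vec s_{l-1}\ge\vec s_{b+h}$ for $0\le h\le n$.

The graph $D$ is acyclic outside $I$. For a large index $j\notin I$, let its depth be the largest number of vertices on a path that avoids $I$ and ends at $j$. This is between $1$ and $n$. The $j$th term of a member of $P$ mentions only indices in $I$ and indices of smaller depth. By induction on $h$, therefore, $\vec s'_h[j]\ge\vec s_{b+h}[j]$ whenever $j$ has depth at most $h\le n$. The components that are not large agree in all these states. Thus $\vec s'_n\ge\vec s_{l-1}$, and one more step gives~\eqref{eq:window}.

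On states fixed by $\rho$, each factor $\rho\circ\vec w\circ\rho$ of $Q$ is monotone and decreases no component. So $Q$ is at least each of its factors, and~\eqref{eq:window} gives
\[
\rho(\vec s_l)\le Q_{u_l}(\rho(\vec s_{l-1})).
\]
We use this for $n+2\le l\le m-1$. Since $\sum_l u_l\le(n+1)T$, Lemma~\ref{lem:ub-system} yields $\rho(\vec s_{m-1})\le Q^*_{(n+1)T}(\vec s_{n+1})$. Also $\vec s_{n+1}\le\vec w^{n+1}_T(\vec s_0)$. With~\eqref{eq:window} for $l=m$, we conclude that
\[
\vec s_m\le\vec w^m_T\circ Q^*_{(n+1)T}\circ\vec w^{n+1}_T(\vec s_0).\qedhere
\]
\end{proof}

\begin{thm}[Simon~\cite{Simon90}]
Let $\varphi$ be a homomorphism from the non-empty words over an alphabet to a finite semigroup $M$. Every non-empty word is the root of a tree of height at most $9|M|$ with the following properties. The leaves are letters. Each internal node is the concatenation of its children. If a node has more than two children, they all have the same idempotent image under $\varphi$.
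\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:sdl}(1)]
Apply Simon's theorem to the homomorphism that sends each member of $\setS$ to its type. All nodes in the tree of a trace are traces. We show that a node $\sigma$ of height at most $h$ is covered by a member of $\setT$ after $h$ rounds.

A leaf covers itself. If $\sigma=\sigma_1\sigma_2$, where $\vec p$ covers $\sigma_1$ and $\vec q$ covers $\sigma_2$, then $\vec q\circ\vec p$ covers $\sigma$ by monotonicity. If $\sigma$ has children $\sigma_1,\dots,\sigma_m$ of one idempotent type, their covers lie in the set $P$ for that type. Lemma~\ref{lem:ub-idem}, with $t_l=2|\sigma_l|$ and $T=2|\sigma|$, gives a cover of $\sigma$ in $P^+$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{On the Growth Rates of Core Programs}\label{sec:uni}

For a command $\C$ and an index $i$, let $\wc(x)$ be the largest final value of $\X_i$ over all executions from $(x,\dots,x)$. We now determine all the possibilities for this function.

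For non-decreasing functions, write $f\approx g$ if there is an integer $c\ge1$ such that $f(x)\le g(cx)$ and $g(x)\le f(cx)$ for all large $x$. Write $f\ll g$ if, for every $c$, $f(cx)<g(x)$ for all large $x$.

\begin{defi}
The \emph{scale} $\Gamma$, with a \emph{level} for each member, is generated as follows. For each integer $d\ge1$ it contains $x^d$, of level $2$, and $x^{x^d}$, of level $3$. If $f\in\Gamma$ has level at most $k$, where $k\ge3$, then $F_k\circ f$ belongs to $\Gamma$ and has level $k$.
\end{defi}

In increasing order, the scale begins
\[
x,\ x^2,\ \dots,\ 2^x,\ x^x,\ 2^{x^2},\ x^{x^2},\ \dots,\ 2^{2^x},\ 2^{x^x},\ \dots,\ F_4(x),\ F_4(x^2),\ \dots
\]

\begin{thm}\label{thm:uni}
The scale $\Gamma$ is linearly and decidably ordered by $\ll$. For a variable of a core command, $\wc$ is either identically zero or equivalent under $\approx$ to exactly one member of $\Gamma$, and one can compute which. Every member of $\Gamma$ arises from a command without constants.
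\end{thm}

In particular, a non-zero $\wc$ that is bounded by $2^{\mathrm{poly}(x)}$ is $\Theta(x^d)$, $2^{\Theta(x^d)}$ or $2^{\Theta(x^d\log x)}$ for a computable integer $d$. For a super-polynomial variable, the level is the least $k$ such that an iterate of $F_k$ bounds $\wc$, that is, its Grzegorczyk degree.

\begin{proof}
\emph{The order.} Polynomials are $\ll2^x$. A member of level $k\ge3$ is at least $F_k(x)$, and is eventually at most $F_k^{(m)}(x)$ for some $m$. For large $x$,
\[
F_k^{(m)}(cx)\le F_{k+1}(m+\lceil\log cx\rceil)<F_{k+1}(x).
\]
So members of different levels are ordered by level. Those of level $2$ are ordered by degree. To compare two members of level $k\ge3$, remove the outer $F_k$ and compare recursively, since $f\ll g$ implies $F_k\circ f\ll F_k\circ g$. Here we read $x^{x^d}$ as $F_3(x^d\log x)$ and use $x^d\ll x^d\log x\ll x^{d+1}$. It follows that distinct members are inequivalent.

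\emph{Absorption.} For $f\in\Gamma$ and $x\ge2$:
\begin{enumerate}
\item[(i)] $2f(x)\le f(2x)$;
\item[(ii)] $f(x)^2\le f(2x)$ if $f$ has level at least $3$;
\item[(iii)] $F_k(f(x))\le f(2x)$ if $f$ has level greater than $k\ge3$.
\end{enumerate}
Parts (i) and (ii) follow together by induction, using $F_k(y)^2\le F_k(2y)$. For (iii), write $f=F_j\circ g$ with $j>k$. Then $f(2x)\ge F_j(g(x)+1)=F_{j-1}(f(x))$.

By (iii), for every $f\in\Gamma$ and $k\ge3$, the function $F_k\circ f$ is either in $\Gamma$ or equivalent to $f$. We use this below without comment.

\emph{Terms.} We compute an equivalent in $\Gamma$ for each non-constant term in the single variable $x$, by induction. In $H_k(a,b)$, evaluate any constant argument, and replace each non-constant argument by its equivalent in $\Gamma$. By monotonicity this preserves the equivalence class. Let $a\vee b$ be the larger of the two in the scale, with constants counted as smallest.

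By (i), $a+b\approx a\vee b$. The product $ab$ is a monomial if neither factor has level at least $3$. Otherwise $ab\approx a\vee b$ by (ii). A power with a constant exponent is a product.

If $a$ is non-constant, write $b^a=F_3(a\log b)$. The function $\log b$ is a positive constant, or one of $d\log x$, $x^d$, $x^d\log x$, or equivalent to a member of level at least $3$. (When $b$ has level at least $4$, $\log b\approx b$ by (iii).) Using (ii), we see that $a\log b$ is equivalent to some $x^e$, some $x^e\log x$, or a member of level at least $3$. In each case we obtain an equivalent of $b^a$ in $\Gamma$.

Let $k\ge3$. If $a$ is constant, $H_k(a,b)$ is obtained from $b$ by finitely many applications of $F_k$. Otherwise there are three cases.
\begin{itemize}
\item If $b$ is constant or has level at most $k$, then $b\le F_{k+1}(a)$ for large $x$. Hence $F_{k+1}(a)\le H_k(a,b)\le F_{k+1}(2a)$, and $H_k(a,b)\approx F_{k+1}\circ a$.
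\item If $b=F_{k+1}\circ g$ has level $k+1$, then $H_k(a,b)=F_{k+1}(a+g)\approx F_{k+1}\circ(a\vee g)$.
\item If $b$ has a higher level, then $F_{k+1}\circ b\approx b$, and $\max(F_{k+1}(a),b)\le H_k(a,b)\le F_{k+1}(a+b)$. Hence $H_k(a,b)\approx F_{k+1}\circ(a\vee b)$.
\end{itemize}

\emph{Programs.} By Theorem~\ref{thm:main}, $\wc(x)\le\max_{\vec p}\vec p[i](x,\dots,x)\le\wc(cx)$ for $x\ge2$, where $\vec p$ ranges over the members of $\setB$ with source $(2,\dots,2)$. If some $\vec p[i]$ is non-constant, $\wc$ is equivalent to the largest of the corresponding members of $\Gamma$. Otherwise $\wc$ is bounded. It is then zero, because Lemma~\ref{lem:scale} gives $\wc(mx)\ge m\,\wc(x)$ for every $m\ge1$.

\emph{All members occur.} An assignment computes $x^d$, and multiplying by $x$ in a loop bounded by $x^d$ gives a function equivalent to $x^{x^d}$. Let $\mathtt P_3$ be \texttt{loop Y \{Y:=Y+Y\}}, and let $\mathtt P_{k+1}$ be $\texttt{loop Y \{}\mathtt P_k\texttt{\}}$. Their worst-case results are $f_3(y)=y2^y$ and $f_{k+1}(y)=f_k^{(y)}(y)$.

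We have $F_k(y)\le f_k(y)\le F_k(c_ky)$ for $y\ge1$ and suitable $c_k$. This is clear for $k=3$. If it holds for $k$, then $f_k\le F_k^{(m)}$ for some $m$, and so
\[
F_{k+1}(y)\le f_{k+1}(y)\le F_k^{(my)}(y)\le F_{k+1}((m+1)y).
\]
By (i), applying $\mathtt P_k$ to a result equivalent to $f\in\Gamma$ gives a result equivalent to $F_k\circ f$.
\end{proof}

\section{Extensions and Undecidability}\label{sec:ext}

One would like to strengthen Theorem~\ref{thm:main} in three ways: by putting the constant factor on the value rather than the argument, by avoiding dilation for programs with constants, and by allowing deterministic loops. Each leads to an undecidable problem.

All programs in this section read only one input, the value $x$ of a variable $\X$ that is never modified. Every other variable is assigned before it is used.

\subsection{Constant factors}

The following problem, emptiness for probabilistic automata, is undecidable~\cite{NH69}; see~\cite{Rote24} for complete proofs. We are given rational row-stochastic matrices $A_1,\dots,A_m$, a rational stochastic row vector $\pi$, and a $0$--$1$ column vector $f$. Is there a product $A$ of these matrices with $\pi Af>1/2$? (Allowing the empty product, as we do, does not affect undecidability.)

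We use a variant of the reduction of Blondel and Tsitsiklis~\cite{BT00}. Let $\vec 1$ be the all-ones column, and put $h=\frac23(\vec 1+f)$ and $A_0=h\pi$. For a stochastic matrix $A$, we have $\pi Ah>1$ exactly when $\pi Af>1/2$.
\begin{itemize}
\item In a negative instance, every product of $A_0,\dots,A_m$ has row sums at most $2$. Indeed, a product containing $A_0$ has the form $\beta A'h\pi A''$, where $A',A''$ are stochastic and $\beta$ is a product of numbers $\pi Ah\le1$.
\item In a positive instance, some product $A$ has $\gamma=\pi Ah>1$. Then $(AA_0)^j\vec 1=\gamma^{j-1}Ah\ge\frac23\gamma^{j-1}\vec 1$ for all $j\ge1$.
\end{itemize}
Let $q\ge2$ be a common denominator of the entries of $A_0,\dots,A_m$. No row of these matrices is zero. So, for a vector $\mathtt V$ of variables, each component of $qA_j\mathtt V$ is a non-empty sum of variables.

\begin{thm}\label{thm:factor}
Given a command without constants, a variable, and an integer $q$, it is undecidable whether $\wc(x)=O(xq^x)$.
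\end{thm}

\begin{proof}
Set every component of $\mathtt V$ to $\X$. In a loop bounded by $\X$, choose $j\in\{0,\dots,m\}$ and replace $\mathtt V$ by $qA_j\mathtt V$, using temporary variables. Consider $\mathtt V_1$. In a negative instance, $\wc(x)\le2xq^x$. In a positive one, let $\ell$ be the number of factors of $AA_0$. For $x=j\ell$ we have $\wc(x)\ge\frac23\gamma^{j-1}xq^x$.
\end{proof}

\subsection{Increments and explicit constants}

A loop can divide by a fixed number by rotating variables; this is a classical device (cf.~\cite{Ts70}). Let $\textsc{Div}_q(\E,\mathtt U)$ be the command
\begin{verbatim}
   R1 := X; ...; Rq := X;
   loop E { S := R1; R1 := R2; ...; R(q-1) := Rq; Rq := S + U }
\end{verbatim}
Let $u$ be the value of $\mathtt U$. By induction, after $t$ iterations $\mathtt R_j=x+u\lfloor(t+j-1)/q\rfloor$. In particular,
\begin{equation}\label{eq:div}
\mathtt R_1=x+u\lfloor t/q\rfloor,\qquad\text{and}\qquad\mathtt S=x+u(\lceil t/q\rceil-1)\ \text{ if }t\ge1.
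\end{equation}

\begin{thm}\label{thm:inc}
Polynomial boundedness of a variable is undecidable for commands whose only use of constants is in increments $\mathtt{Y}\texttt{:=}\mathtt{Y}\texttt{+}1$. The same holds for polynomial boundedness of all values computed during execution.
\end{thm}

\begin{proof}
Modify the preceding program. Having chosen $j$, obtain the new value of each $\mathtt V_i$ as the value of $\mathtt R_1$ after $\textsc{Div}_q((qA_j\mathtt V)_i,1)$. The assignment \texttt{Rq := S + 1} is a copy followed by an increment.

By~\eqref{eq:div}, every outcome of this update is at most $A_j\mathtt V+x\vec 1$. If $x\ge1$ and the inner loops run to completion, the outcome is at least $A_j\mathtt V$. In a negative instance, after $t\le x$ updates the components of $\mathtt V$ are at most $2(t+1)x$, so all computed values are $O(x^2)$. In a positive instance, $\mathtt V_1$ reaches $2^{\Omega(x)}$.
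\end{proof}

This settles the problems of explicit constants and of increments and decrements in~\cite[Sections 9.5 and 11]{BH20}, since both languages contain this one. It also shows that dilation cannot be replaced by scaling of the input in Theorem~\ref{thm:main} for general commands. Otherwise the test in Corollary~\ref{cor:poly} would decide polynomial boundedness.

\subsection{Deterministic loops}

Suppose now that every loop performs exactly as many iterations as its bound. Ben-Amram and Kristiansen~\cite{BK12} proved polynomial boundedness undecidable for such loops, using inputs in which some variables stay constant while others grow. Section 9.4 of~\cite{BH20} records the conjecture that the problem is decidable for univariate bounds, or for bounds asymptotic in all variables, and extends it to tight polynomial bounds. These conjectures are false.

\begin{thm}\label{thm:det}
For commands with deterministic loops and without constants, multiplication or choice, it is undecidable whether a variable is polynomially bounded. This remains true if only inputs $(x,\dots,x)$ are considered, or only inputs with all components sufficiently large. The same holds for polynomial boundedness of all values computed during execution.
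\end{thm}

\begin{proof}
A Fractran program is a finite list of positive fractions in lowest terms. A fraction $u/v$ \emph{applies} to an integer $a$ if $v$ divides $a$. From a positive integer $a_0$ one forms $a_{j+1}=a_ju/v$, using the first applicable fraction, and halts if there is none. It is undecidable whether a given program halts from a given $a_0$~\cite{Conway87}.

Let $q\ge2$ be a multiple of all the denominators. Which fractions apply to $a$ depends only on $a\bmod q$, and is unchanged when $a$ is multiplied by a number coprime to $q$. So we can represent $a_j$ by $a_jx^{j+1}$ when $x$ is coprime to $q$.

Two operations are available with deterministic loops. First, by~\eqref{eq:div}, $\textsc{Div}_v(\E,\X)$ leaves $x\lceil\E/v\rceil$ in $\mathtt S$ whenever $\E\ge1$. Second, a loop with bound $\E$ that cyclically shifts variables $\mathtt A_0,\dots,\mathtt A_{q-1}$ to the left leaves in $\mathtt A_0$ the former value of $\mathtt A_{\E\bmod q}$. We call this \emph{selection by} $\E$.

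The program sets $\mathtt N$ to the sum of $a_0$ copies of $\X$, and then repeats the following $x$ times.
\begin{enumerate}
\item For each $r\in\{0,\dots,q-1\}$: if $u/v$ is the first fraction that applies to $r$, set $\mathtt A_r$ to $x\lceil u\mathtt N/v\rceil$. If none applies, set $\mathtt A_r$ to $\mathtt N$.
\item Select among the $\mathtt A_r$ by $\mathtt N$.
\item For each $r$, set $\mathtt B_r$ to the selected value if $r$ is coprime to $q$, and to $\mathtt N$ otherwise.
\item Select among the $\mathtt B_r$ by $\X$, and assign the result to $\mathtt N$.
\end{enumerate}
The case distinctions on $r$ are made when the program is written, and $u\mathtt N$ is a sum of $u$ copies of $\mathtt N$. Every value computed in one round is $O(x\mathtt N)$, in terms of the value of $\mathtt N$ at the start of the round.

If $x$ is not coprime to $q$, then $\mathtt N$ remains $a_0x$. If it is, then $\mathtt N=a_jx^{j+1}$ after $j$ rounds, until the Fractran program halts; after that $\mathtt N$ does not change. So if the Fractran program halts after $m$ steps, all computed values are $O(x^{m+2})$. If it does not halt, the final value of $\mathtt N$ is at least $x^{x+1}$ for every $x$ coprime to $q$. As no other input is read, the restrictions on inputs make no difference.
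\end{proof}

\section{Related Work}\label{sec:rw}

Meyer and Ritchie~\cite{MR67} related the nesting depth of loops to the Grzegorczyk hierarchy. Kristiansen and Niggl~\cite{KN04} refined nesting depth to a measure based on cyclic dependences among variables. Their measure gives upper bounds in general and is exact on a restricted class of programs. Theorem~\ref{thm:uni} is exact for all core commands, and distinguishes growth rates within each level.

The closest work is the sequence~\cite{BJK08,B10,BH20,BH21} on the present language. We have noted what we take from~\cite{BH20}. In addition, our modes extend the contexts that Ben-Amram~\cite{B10} used to track zeros. Tight polynomial bounds in the presence of resets are already treated in~\cite{BH21}. Ben-Amram and Pineles~\cite{BP16} extended the decision procedure for polynomial growth to flowchart programs.

Similar questions have been studied for vector addition systems with states. Ku\v cera, Leroux and Velan~\cite{KLV20} locate their termination complexity in the Grzegorczyk hierarchy, and Ajdar\'ow and Ku\v cera~\cite{AK21} determine the complexity of deciding its polynomial degree. That model has decrements, but no copying or multiplication as primitive operations.

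\section{Conclusion and Further Work}\label{sec:concl}

Tight, simultaneous, closed-form bounds can be computed for all variables of a core program. In one variable they fall into an explicit linearly ordered scale. With increments or deterministic loops, even polynomial boundedness is undecidable. Several questions remain.
\begin{itemize}
\item Our algorithm is very inefficient, and does not improve on the complexity of~\cite{BH21} for polynomially bounded variables. Can the growth rate in Theorem~\ref{thm:uni} be found in polynomial space?
\item We have a normal form only for univariate terms. Is there one for multivariate terms, with a decidable comparison?
\item Theorem~\ref{thm:det} leaves open whether tight bounds can be computed for deterministic loops when all values are promised to be polynomially bounded.
\item It would be useful to extend Theorem~\ref{thm:main} to the flowchart programs of~\cite{BP16}.
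\end{itemize}

\begin{thebibliography}{99}

\bibitem{AK21} M.~Ajdar\'ow and A.~Ku\v cera. Deciding polynomial termination complexity for VASS programs. arXiv:2102.06889, 2021.

\bibitem{B10} A.~M. Ben-Amram. On decidable growth-rate properties of imperative programs. In \emph{DICE 2010}. arXiv:1005.0518.

\bibitem{BH20} A.~M. Ben-Amram and G.~W. Hamilton. Tight polynomial worst-case bounds for loop programs. \emph{Logical Methods in Computer Science}, 16(2):4:1--4:39, 2020.

\bibitem{BH21} A.~M. Ben-Amram and G.~W. Hamilton. Tight polynomial bounds for loop programs in polynomial space. \emph{Logical Methods in Computer Science}, 17(4):7:1--7:51, 2021.

\bibitem{BJK08} A.~M. Ben-Amram, N.~D. Jones, and L.~Kristiansen. Linear, polynomial or exponential? Complexity inference in polynomial time. In \emph{CiE 2008}, LNCS 5028, pages 67--76.

\bibitem{BK12} A.~M. Ben-Amram and L.~Kristiansen. On the edge of decidability in complexity analysis of loop programs. \emph{International Journal of Foundations of Computer Science}, 23(7):1451--1464, 2012.

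\bibitem{BP16} A.~M. Ben-Amram and A.~Pineles. Flowchart programs, regular expressions, and decidability of polynomial growth-rate. arXiv:1410.4011.

\bibitem{BT00} V.~D. Blondel and J.~N. Tsitsiklis. The boundedness of all products of a pair of matrices is undecidable. \emph{Systems \& Control Letters}, 41(2):135--140, 2000.

\bibitem{Conway87} J.~H. Conway. FRACTRAN: a simple universal programming language for arithmetic. In \emph{Open Problems in Communication and Computation}, pages 4--26. Springer, 1987.

\bibitem{KN04} L.~Kristiansen and K.-H. Niggl. On the computational complexity of imperative programming languages. \emph{Theoretical Computer Science}, 318:139--161, 2004.

\bibitem{KLV20} A.~Ku\v cera, J.~Leroux, and D.~Velan. Efficient analysis of VASS termination complexity. In \emph{LICS 2020}.

\bibitem{MR67} A.~R. Meyer and D.~M. Ritchie. The complexity of loop programs. In \emph{Proc.\ 22nd ACM National Conference}, pages 465--469, 1967.

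\bibitem{NH69} M.~Nasu and N.~Honda. Mappings induced by PGSM-mappings and some recursively unsolvable problems of finite probabilistic automata. \emph{Information and Control}, 15:250--273, 1969.

\bibitem{Rote24} G.~Rote. Probabilistic finite automaton emptiness is undecidable. arXiv:2405.03035, 2024.

\bibitem{Simon90} I.~Simon. Factorization forests of finite height. \emph{Theoretical Computer Science}, 72:65--94, 1990.

\bibitem{Ts70} D.~Tsichritzis. The equivalence problem of simple programs. \emph{Journal of the ACM}, 17(4):729--738, 1970.

\end{thebibliography}

\end{document}
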